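# W\*-superrigidity for central quotients of braid groups via Cotlar's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chifan, Ioana and Kida proved that every free ergodic probability measure preserving action of a finite index subgroup of a product of central quotients of braid groups on at least four strands is W\*-superrigid. They reduced this to Kida's orbit equivalence theorem by proving uniqueness of the Cartan subalgebra, using the Popa–Vaes dichotomy for normalizers. We give a short Hilbert space proof of that uniqueness theorem. It replaces both their argument and the Popa–Vaes theorem on which it rests.

## 1. Introduction

Groups are countable, probability spaces are standard, and "pmp" means probability measure preserving. Let $\tilde B_n=B_n/Z(B_n)$ be the braid group modulo its center.

Two ergodic pmp actions are *stably conjugate* if they are induced from actions of finite index subgroups that become conjugate after dividing by finite normal subgroups. An action is *aperiodic* if every finite index subgroup acts ergodically. We prove the following theorems of [CIK] at full strength.

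**Theorem A.** *Let $\Gamma$ be a finite index subgroup of $\tilde B_{n_1}\times\dots\times\tilde B_{n_k}$, where $k\ge1$ and all $n_i\ge4$. Let $\Gamma\curvearrowright X$ and $\Lambda\curvearrowright Y$ be free ergodic pmp actions, with $\Lambda$ arbitrary. If $L^\infty(X)\rtimes\Gamma\cong L^\infty(Y)\rtimes\Lambda$, then the actions are stably conjugate. If moreover $\Gamma\curvearrowright X$ is aperiodic, then they are conjugate.*

**Theorem B.** *Let $\Gamma\curvearrowright X$ be as above, now allowing $n_i\ge3$. Every Cartan subalgebra of $L^\infty(X)\rtimes\Gamma$ is unitarily conjugate to $L^\infty(X)$.*

### Previous proofs

Theorem A follows at once from Theorem B and Kida's earlier orbit equivalence theorem [Ki]. The work in [CIK] is therefore the proof of Theorem B, which has two layers.

The first layer is the Popa–Vaes dichotomy [PV1, Theorem 1.6]. Its proof uses weak amenability, a relative form of the weak compactness of Ozawa and Popa [OP], and a malleable deformation. In [PV2], bi-exactness replaces the deformation.

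The second layer carries the dichotomy through a tower of extensions by free groups. It uses a comultiplication, relative amenability, and a transfer theorem for maximal abelian subalgebras whose normalizers have finite Pimsner–Popa index. The later treatments that I know, [VV, Proposition 4.6] and [CK], also depend on the Popa–Vaes theorems.

### What is new

We replace both layers by a direct proof of one statement. A subalgebra $A\subset M$ is *regular* if its unitary normalizer $\mathcal N_M(A)$ generates $M$. Popa's relation $\prec$ is recalled below.

**Descent Theorem.** *Let a group $\Gamma$ act by trace preserving automorphisms on a separable tracial von Neumann algebra $B$. Let $A$ be a regular abelian von Neumann subalgebra of $M=B\rtimes\Gamma$. Let $N\lhd K\le\Gamma$, with $K/N$ a nonabelian free group. If $A\prec B\rtimes K$, then $A\prec B\rtimes N$.*

Here $K$ need not be normal or of finite index, and $A$ need not be maximal abelian. The theorem can thus be applied repeatedly without changing $A$ or $M$. Its proof uses no approximation property, deformation, relative amenability or index theory.

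The idea is as follows. Let $L$ be the projection onto the words that begin with a given generator or its inverse. Average $L$ over larger and larger finite groups of unitaries of $A$. The new point, Proposition 3, is that these averages *converge* if the conclusion of the theorem fails. The limit involves no choices, so it is invariant under the normalizer of $A$. This contradicts the paradoxical decomposition of the free group.

Convergence is deduced from the free Cotlar identity of Mei and Ricard [MR], in the form isolated by González-Pérez, Parcet and Xia [GPX]. We include its short proof. The paradoxical set is that of Murray and von Neumann [MvN]. Seeking a canonical boundary object that a normalizer must preserve is an idea from Adams's work on equivalence relations [Ad].

### Results quoted

We use the following four results, all of which are also used in [CIK].

**(F1) Popa's intertwining criterion** [Po2, Theorem 2.1]. Let $A,Q$ be unital von Neumann subalgebras of a separable tracial von Neumann algebra $(M,\tau)$, with $A$ abelian. Give the basic construction $\langle M,e_Q\rangle$ its trace $\operatorname{Tr}(ae_Qb)=\tau(ab)$. The following conditions are equivalent, and are denoted by $A\prec Q$:

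- $A'\cap\langle M,e_Q\rangle$ contains a nonzero projection of finite trace.
- There are a nonzero $v\in M$ and a possibly nonunital $*$-homomorphism $\theta:A\to Q$ such that $va=\theta(a)v$ for all $a\in A$.

**(F2) Cartan subalgebras.** Two Cartan subalgebras $A,B$ of a separable II$_1$ factor with $A\prec B$ are unitarily conjugate [Po1, Theorem A.1]. Two free ergodic pmp actions are orbit equivalent if and only if some isomorphism of their crossed products matches the canonical Cartan subalgebras [Si].

**(F3) Braid groups** [FM, §§4.2, 9.2]. Let $\mathrm{Mod}_m$ be the mapping class group of the sphere with $m$ punctures, and let $\mathrm{PMod}_m$ be its pure subgroup, which has finite index. Then $\tilde B_n$ is a finite index subgroup of $\mathrm{Mod}_{n+1}$. The group $\mathrm{PMod}_3$ is trivial, and for $m\ge3$ there is the Birman exact sequence
$$1\to\mathbb F_{m-1}\to\mathrm{PMod}_{m+1}\to\mathrm{PMod}_m\to1 .$$

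**(F4) Kida's theorem** [Ki, Theorems 1.1 and 1.2(ii)]. Let $\Gamma$ have finite index in $\mathrm{Mod}_{m_1}\times\dots\times\mathrm{Mod}_{m_k}$, with all $m_i\ge5$. If a free ergodic pmp action of $\Gamma$ is orbit equivalent to a free ergodic pmp action of any group, then the two actions are stably conjugate. They are conjugate if the action of $\Gamma$ is aperiodic.

We do not simplify (F4). It enters only in the last line of the proof, exactly as in [CIK]. Some such input is unavoidable, since Theorem A implies (F4) for the groups in question.

## 2. The first-letter projection

In Sections 2–4 we keep the notation of the Descent Theorem and put $Q=B\rtimes K$. The canonical unitaries are $u_g$, and $\langle\xi,\eta\rangle=\tau(\eta^*\xi)$. Products of two elements of $L^2(M)$ are taken in $L^1(M)$.

For $S\subset\Gamma$, let $P_S$ be the orthogonal projection of $L^2(M)$ onto the closed span of the spaces $Bu_g$, $g\in S$. Thus $E:=P_N$ is the conditional expectation onto $B\rtimes N$.

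Fix a free basis of $K/N$ and two distinct elements $s,t$ of it. For $g\in K$, let $\bar g$ be the reduced word representing $gN$. Put
$$H=\{g\in K:\bar g\text{ begins with }s\text{ or }s^{-1}\},\qquad f=1_H .$$
We need three properties of $H$.

**(H1)** *We have $NH=H$ and $H\cap N=\emptyset$, and*
$$\big(f(gh)-f(g)\big)\big(f(h)-f(g^{-1})\big)=0\qquad(g\in K\setminus N,\ h\in K).$$
Indeed, if $f(h)\neq f(g^{-1})$, then nothing cancels in $\bar g\bar h$, so this product has the same first letter as $\bar g$.

**(H2)** *For each $k\in K$, the set $Hk\,\triangle\,H$ lies in finitely many cosets $Ng$.* Indeed, $f(gk^{-1})=f(g)$ unless $\bar g$ is a final segment of $\bar k$, possibly empty.

**(H3)** *Two left translates of $H$ cover $K$, and three left translates of $H$ in $K$ are pairwise disjoint.* Translate by lifts of $1,s$ and of $1,t,t^2$, respectively.

Choose $R\ni1$ with $\Gamma=\bigsqcup_{r\in R}Kr$, and define
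$$L=P_{HR}.$$
On $L^2(Q)$ this is just $P_H$.

**Lemma 1 (Cotlar identity).** *For all $a,y,z\in Q$,*
$$\langle aL(y),L(z)\rangle=\tau\big(z^*L(a)L(y)\big)+\overline{\tau\big(y^*L(a^*)L(z)\big)}-\tau\big(z^*P_{H\cap H^{-1}}(a)\,y\big)+\langle E(a)y,L(z)\rangle .$$

*Proof.* Each term is linear in $a$ and $y$ and conjugate linear in $z$. Each is also separately $\|\cdot\|_2$-continuous on sets bounded in operator norm. By Kaplansky's density theorem we may therefore take $a\in Bu_g$, $y\in Bu_h$ and $z\in Bu_k$.

Every term is now a multiple of $\tau(z^*ay)$, which vanishes unless $k=gh$. It remains to check that
$$f(h)f(gh)=f(g)f(h)+f(g^{-1})f(gh)-f(g)f(g^{-1})+1_N(g)f(gh).$$
For $g\notin N$ this is the identity in (H1). For $g\in N$ both sides equal $f(h)$. ∎

A *symmetry group* in $Q$ is a group $\mathcal S$ of self-adjoint unitaries of a corner $qQq$. It is abelian, and it is the union of its finite subgroups. Limits over $G$ are taken along the finite subgroups $G\le\mathcal S$, directed by inclusion. We write $\operatorname{Av}_{x\in G}$ for the uniform average. Say that $\mathcal S$ *escapes* if
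$$\lim_G\operatorname{Av}_{x\in G}\|E(axb)\|_2=0\qquad\text{for all }a,b\in Q.$$

**Lemma 2.** *If $\mathcal S$ escapes, then for all $a\in Q$ and $w\in M$,*
$$\lim_G\operatorname{Av}_{x\in G}\|L(axw)-L(ax)w\|_1=0 .$$

*Proof.* The norm in question is at most $2\|a\|\|w\|_2$. By linearity and density we may assume that $w=bu_{kr}$, with $b\in B$, $k\in K$ and $r\in R$. Then $L(axw)=P_{Hk^{-1}}(ax)\,w$.

By (H2), finitely many cosets $Ng_i$ in $K$ cover $Hk^{-1}\triangle H$. Hence
$$\|L(axw)-L(ax)w\|_1\le\|b\|\sum_i\|P_{Ng_i}(ax)\|_2=\|b\|\sum_i\|E(axu_{g_i}^*)\|_2 .$$
The average of the right side tends to zero. ∎

We will combine Lemma 2 with the following observation. A net that is bounded in $L^2(M)$ and tends to zero in $L^1(M)$ tends to zero weakly in $L^2(M)$, as one sees by pairing it with elements of $M$.

## 3. The averages converge

**Proposition 3.** *If a symmetry group $\mathcal S\subset qQq$ escapes, then*
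$$c_G=\operatorname{Av}_{x\in G}L(x)\,x$$
*converges weakly in $L^2(Q)$.*

*Proof.* Fix $m\in Q$ and put
$$d_G=\operatorname{Av}_{x\in G}x\,L(m^*x).$$
Both nets are bounded in $L^2(Q)$. Let $\omega,\omega'$ denote cofinal ultrafilters on the set of finite subgroups of $\mathcal S$. Write $c_\omega,d_\omega$ for the weak limits along $\omega$. Since $m$ is arbitrary, it suffices to show that $\tau(mc_\omega)$ does not depend on $\omega$.

**Step 1: relating the two limits.** Let $C=\mathcal S'\cap qQq$. We claim that
$$d_\omega\in L^2(C),\qquad\tau(b\,m\,c_\omega)=\langle b,d_\omega\rangle\quad\text{for all }b\in L^2(C).\tag{1}$$

Let $u\in\mathcal S$. If $u\in G$, the substitution $x\mapsto xu$ gives $d_G=\operatorname{Av}_{x\in G}ux\,L(m^*xu)$. By Lemma 2, $d_\omega=ud_\omega u$. This holds for all $u\in\mathcal S$, including $u=q$, so $d_\omega\in L^2(C)$.

For $b\in C$ and $x\in\mathcal S$ we have
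$$\tau\big(bmL(x)x\big)=\langle L(x),m^*xb^*\rangle=\langle x,L(m^*xb^*)\rangle$$
and
$$\langle b,xL(m^*x)\rangle=\langle x,L(m^*x)b^*\rangle .$$
By Lemma 2, the averages of these two expressions have the same limit along $\omega$. This proves (1) for $b\in C$, and it extends to $L^2(C)$ by continuity.

**Step 2: a monotone quantity.** For finite subgroups $G\le G'$ of $\mathcal S$, put
$$\alpha(G,G')=\operatorname{Av}_{x\in G}\operatorname{Av}_{y\in G'}\big\langle m^*xm\,L(y),L(xy)\big\rangle .$$
Consider $\xi(y)=ymL(y)$ as a vector in $L^2(G';L^2(Q))$, where $G'$ carries the uniform probability measure. Since $(xy)^*y=x$, the summand above equals $\langle\xi(y),\xi(xy)\rangle$. Hence
$$\alpha(G,G')=\|\Pi_G\,\xi\|^2,$$
where $\Pi_G$ is the orthogonal projection onto the $G$-invariant functions. So $\alpha(G,G')$ lies in $[0,\|m\|^2]$ and decreases as $G$ grows. Therefore
$$\alpha_\omega=\lim_G\ \lim_{G'\to\omega}\alpha(G,G')$$
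exists, *with the outer limit taken along the whole net*.

**Step 3: applying the Cotlar identity.** For $x\in G$ and $y\in G'$, apply Lemma 1 with $a=a^*=m^*xm$ and $z=xy$. We have $z^*=yx$, $y^*=zx$ and $yz^*=x$. Thus
$$\langle aL(y),L(z)\rangle=\tau\big(xL(a)\cdot L(y)y\big)+\overline{\tau\big(xL(a)\cdot L(z)z\big)}-\tau\big(xP_{H\cap H^{-1}}(a)\big)+\langle E(a)y,L(z)\rangle .$$
The third term does not depend on $y$, and the fourth has modulus at most $\|E(a)\|_2$. For fixed $x$, both $y$ and $z$ run uniformly over $G'$. Averaging gives
$$\big|\alpha(G,G')+\beta_G-2\operatorname{Re}\tau(D_G\,c_{G'})\big|\le\operatorname{Av}_{x\in G}\|E(m^*xm)\|_2,\tag{2}$$
where
$$D_G=\operatorname{Av}_{x\in G}xL(m^*xm),\qquad\beta_G=\operatorname{Av}_{x\in G}\tau\big(xP_{H\cap H^{-1}}(m^*xm)\big).$$

In (2), first let $G'\to\omega$ and then let $G\to\omega'$. The right side tends to zero because $\mathcal S$ escapes. The bounded net $\beta_G$ has a limit $\beta_{\omega'}$, and $D_G\to d_{\omega'}m$ weakly by Lemma 2. Using Step 2, and then (1) with $b=d_{\omega'}$, we obtain
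$$\alpha_\omega+\beta_{\omega'}=2\operatorname{Re}\tau(d_{\omega'}\,m\,c_\omega)=2\operatorname{Re}\langle d_{\omega'},d_\omega\rangle .$$
This holds for every pair $\omega,\omega'$, equal or not. Consequently
$$2\|d_\omega-d_{\omega'}\|_2^2=(\alpha_\omega+\beta_\omega)+(\alpha_{\omega'}+\beta_{\omega'})-(\alpha_\omega+\beta_{\omega'})-(\alpha_{\omega'}+\beta_\omega)=0 .$$
So $d_\omega$ does not depend on $\omega$. Since $c_\omega q=c_\omega$, taking $b=q$ in (1) gives $\tau(mc_\omega)=\langle q,d_\omega\rangle$, which is also independent of $\omega$. ∎

## 4. Proof of the Descent Theorem

Suppose that $A\prec Q$ but $A\not\prec B\rtimes N$. Let $\mathcal S_A$ be the group of all self-adjoint unitaries of $A$. It generates $A$. In this section $G$ runs over its finite subgroups. Define positive contractions on $L^2(M)$ by
$$L_G(\xi)=\operatorname{Av}_{x\in G}L(\xi x)\,x .$$

**Step 1: using $A\not\prec B\rtimes N$.** We claim that
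$$\lim_G\operatorname{Av}_{x\in G}\|E(axb)\|_2^2=0\qquad\text{for all }a,b\in M.\tag{3}$$

Let $e=e_{B\rtimes N}$. The maps $\zeta\mapsto\operatorname{Av}_{x\in G}x\zeta x$ form a decreasing net of orthogonal projections on $L^2(\langle M,e\rangle,\operatorname{Tr})$. They converge strongly to the projection onto the vectors commuting with $A$.

If such a vector $\zeta$ were nonzero, a spectral projection of $\zeta^*\zeta$ would give $A\prec B\rtimes N$ by (F1). So the net converges strongly to zero. Now (3) follows from the identity
$$\|E(axb)\|_2^2=\operatorname{Tr}\big(a^*ea\cdot x(beb^*)x\big).$$

**Step 2: convergence on intertwiners.** Call a nonzero $v\in M$ an *intertwiner* if there is a $*$-homomorphism $\theta:A\to Q$ with $va=\theta(a)v$ for all $a\in A$. Intertwiners exist by (F1).

Fix such $v$ and $\theta$. The element $vv^*$ commutes with $\theta(A)$. Hence so do $\rho=E_Q(vv^*)$ and its support projection $q$. Also $q\le\theta(1)$ and $qv=v$. Replacing $\theta$ by $q\theta(\cdot)$, we may assume that $\theta(1)=q$.

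Then $\theta(\mathcal S_A)$ is a symmetry group in $qQq$. For any finite $G_0\le\mathcal S_A$, its finite subgroups containing $\theta(G_0)$ are exactly the groups $\theta(G)$ with $G\supset G_0$. So averages and limits for $\theta(\mathcal S_A)$ can be computed in $\mathcal S_A$.

For $a,b\in Q$ and $x\in\mathcal S_A$ we have
$$E\big(a\,\theta(x)\rho\,b\big)=E(av\,x\,v^*b).$$
Moreover $\theta(x)=\theta(x)q$, and $\rho Q$ is $\|\cdot\|_2$-dense in $qQ$. Thus (3) shows that $\theta(\mathcal S_A)$ escapes.

Let $c$ be the limit that Proposition 3 assigns to the group $\theta(\mathcal S_A)$. By Lemma 2, the vector $L_G(v)=\operatorname{Av}_{x\in G}L(\theta(x)v)\,x$ differs by $o(1)$ in $L^1(M)$ from
$$\operatorname{Av}_{x\in G}L(\theta(x))\,vx=\Big(\operatorname{Av}_{x\in G}L(\theta(x))\,\theta(x)\Big)v .$$
Hence $L_G(v)\to cv$ weakly.

If $u\in\mathcal N_M(A)$, then $vu$ is an intertwiner for $\theta\circ\operatorname{Ad}u$. This homomorphism maps $\mathcal S_A$ onto the *same* group $\theta(\mathcal S_A)$. The same computation therefore gives, with the same $c$,
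$$L_G(vu)\to c\,vu\quad\text{weakly, for every }u\in\mathcal N_M(A).\tag{4}$$

**Step 3: the contradiction.** Let $p\neq0$ be the projection of $L^2(M)$ onto the closed linear span of all intertwiners. The set of intertwiners is invariant under right multiplication by $\mathcal N_M(A)$ and under left multiplication by the unitaries of $Q$. Since $A$ is regular, $p$ commutes with the right action of $M$, so $p\in M$. By left invariance, $p$ commutes with $Q$.

By (4), the contractions $pL_Gp$ converge in the weak operator topology to a positive operator $T$ that commutes with right multiplication by $\mathcal N_M(A)$. By regularity again, $T\in M$.

For $k\in K$ we have $P_{kHR}=u_kLu_k^*$ and $u_k^*p=pu_k^*$. Hence
$$\operatorname{Av}_{x\in G}\|P_{kHR}(px)\|_2^2=\langle L_G(pu_k^*),pu_k^*\rangle\longrightarrow\tau(u_kTu_k^*)=\tau(T).$$
By (H3), two of the sets $kHR$ cover $\Gamma$, and three of them are pairwise disjoint. Since $\|px\|_2^2=\tau(p)$ for every $x\in\mathcal S_A$, it follows that
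$$3\tau(T)\le\tau(p)\le2\tau(T).$$
This forces $p=0$, a contradiction. ∎

## 5. Proofs of Theorems A and B

*Proof of Theorem B.* By (F3), $\Gamma$ has finite index in $\prod_i\mathrm{Mod}_{n_i+1}$. Forgetting punctures one at a time, in one factor after another, gives a series
$$\prod_i\mathrm{PMod}_{n_i+1}=\Delta_0\rhd\Delta_1\rhd\dots\rhd\Delta_\ell=\{1\}$$
whose successive quotients are nonabelian free groups.

Put $K_j=\Gamma\cap\Delta_j$. Then $K_0$ has finite index in $\Gamma$. Each $K_j/K_{j+1}$ is a finite index subgroup of $\Delta_j/\Delta_{j+1}$, so it is a nonabelian free group.

Let $B=L^\infty(X)$, and let $A$ be a Cartan subalgebra of $M=B\rtimes\Gamma$. The identity of $\langle M,e_{B\rtimes K_0}\rangle$ has trace $[\Gamma:K_0]<\infty$, so $A\prec B\rtimes K_0$. Applying the Descent Theorem $\ell$ times gives $A\prec B\rtimes K_\ell=B$. By (F2), $A$ and $B$ are unitarily conjugate. ∎

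*Proof of Theorem A.* By Theorem B, after composing the given isomorphism with an inner automorphism, we may assume that it matches $L^\infty(X)$ with $L^\infty(Y)$. By (F2), the actions are orbit equivalent. Since all $n_i+1\ge5$, both conclusions follow from (F3) and (F4). ∎

**Remark.** The case $\Gamma=K=\mathbb F_n$, $N=\{1\}$ of Sections 2–4, together with (F2), also reproves the Popa–Vaes theorem that $L^\infty(X)\rtimes\mathbb F_n$ has a unique Cartan subalgebra for every free ergodic pmp action, $2\le n\le\infty$ [PV1]. With $B=\mathbb C$ it reproves Voiculescu's theorem that $L(\mathbb F_n)$ has no Cartan subalgebra [Vo].
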